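\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rank}{rank}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cech}{\check{C}}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{prop}[thm]{Proposition}
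\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Duality, coefficient fields, and degeneration]{Duality, coefficient fields, and degeneration for the Hodge--de Rham spectral sequences of a complete local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D45, 14F40; Secondary 14F10, 32S35}
\keywords{Local cohomology, algebraic de Rham cohomology, $\D$-modules, mixed Hodge modules}

\begin{abstract}
Let $A$ be a complete local ring containing $\QQ$. N.~Switala proved that, for a fixed coefficient field, the Hodge--de Rham spectral sequences for the de Rham homology and cohomology of $A$ are finite-dimensional invariants from $E_2$ on. He conjectured that they are dual, and asked whether they are independent of the coefficient field and whether they degenerate at $E_2$. We settle all three problems. The spectral sequences are dual, and they do not depend on the coefficient field. They need not degenerate, and we determine exactly which differentials can be nonzero. In particular, for $r\geq 2$, degeneration at $E_r$ holds for all rings of dimension at most $2r$ and fails in dimension $2r+1$. Along the way we show that every $A$ has the same numerical invariants as some complex algebraic singularity of the same dimension.
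\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

In \cite{Sw}, Switala refines Hartshorne's local de Rham homology and cohomology \cite[Ch.~III]{Ha75} by showing that the spectral sequences which compute them are themselves invariants of a complete local ring with a chosen coefficient field. His paper ends with two questions and a conjecture about these spectral sequences. The purpose of the present paper is to resolve them.

We first fix notation and recall what is known. Let $A$ be a (Noetherian) complete local ring with a coefficient field $k$ of characteristic zero. Choose a surjection of $k$-algebras $R=k[[x_1,\ldots,x_n]]\to A$, with kernel $I$. Put $X=\Spec(R)$ and $Y=\Spec(A)$, let $P$ be the closed point, and let $\widehat X$ be the completion of $X$ along $Y$. The complex $\Omega_X^\bullet$ of continuous differential forms over $k$ has two \emph{Hodge--de Rham spectral sequences}, one for homology and one for cohomology:
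\begin{align*}
E_1^{p,q}=H^q_Y(X,\Omega^p_X)&\ \Longrightarrow\ \mathbf H^{p+q}_Y(X,\Omega_X^\bullet)=H^{dR}_{2n-p-q}(Y),\\
\tilde E_1^{p,q}=H^q_P(\widehat X,\widehat\Omega^p_X)&\ \Longrightarrow\ \mathbf H^{p+q}_P(\widehat X,\widehat\Omega_X^\bullet)=H^{p+q}_{P,dR}(Y).
\end{align*}
We have $E_2^{p,q}=H^p_{dR}(H^q_I(R))$. To remove $n$ from the indices, we write
\[
E^r_{p,q}=E_r^{n-p,n-q},\qquad d^r_{p,q}\colon E^r_{p,q}\to E^r_{p-r,q+r-1},\qquad \rho^r_{p,q}(A)=\dim_kE^r_{p,q}\qquad(r\ge2).
\]
The $\rho^r_{p,q}$ are called \emph{\v Cech--de Rham numbers} in \cite{RWZ}.

\begin{thm}[Switala {\cite[\S1]{Sw}}]\label{switala}
Fix $A$ and $k$.
\begin{enumerate}[(a)]
\item For $r\geq2$, the spectral sequences $\{E^r_{p,q}\}$ and $\{\tilde E_r^{p,q}\}$ consist of finite-dimensional spaces. Up to isomorphism, they and their filtered abutments do not depend on the surjection $R\to A$.
\item The spaces $E^2_{p,q}$ and $\tilde E_2^{p,q}$ are dual.
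\end{enumerate}
\end{thm}

Bridgland \cite{Br} proved the analogue of (a) for the homology of affine varieties. Part (b) says nothing about differentials or later terms. Our first theorem supplies these, and proves \cite[Conjecture 8.3]{Sw}.

\begin{bigthm}\label{thmA}
For all $r\ge2$ and all $p,q$, there are perfect pairings $E^r_{p,q}\times\tilde E_r^{p,q}\to k$ with the following properties.
\begin{enumerate}[(a)]
\item The differentials $d^r_{p+r,q-r+1}$ and $\tilde d_r^{p,q}$ are adjoint up to the sign $(-1)^{p+q}$, and the pairings on each term induce those on the next.
\item The pairings on the $E_\infty$-terms are induced by perfect pairings $H_i^{dR}(Y)\times H^i_{P,dR}(Y)\to k$, under which the two filtrations are each other's annihilators.
\end{enumerate}
\end{bigthm}

The derivations that define $\Omega^\bullet_X$ change with the coefficient field. Our second theorem says that the spectral sequences do not. It answers \cite[Question 8.1]{Sw} and removes the choice of $k$ from Theorem \ref{switala}(a). We identify every coefficient field with the residue field.

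\begin{bigthm}\label{thmB}
Let $A$ be a complete local ring containing $\QQ$.
\begin{enumerate}[(a)]
\item From $E_2$ on, both spectral sequences, with their filtered abutments, are independent of the coefficient field, up to isomorphisms linear over the residue field.
\item If $A\to A'$ is a flat local homomorphism of complete local rings whose closed fiber is regular of dimension $e$, then $\rho^r_{p+e,q+e}(A')=\rho^r_{p,q}(A)$ for all $r\geq 2$ and all $p,q$.
\end{enumerate}
\end{bigthm}

A complete local ring need not be the completion of a local ring of a variety. The construction behind Theorem \ref{thmB} shows that its invariants are nevertheless those of a variety. Varieties in this paper are reduced but possibly reducible. If $Z$ is a complex variety and $i\colon\{o\}\to Z$ is a point, the perverse truncations of the constant sheaf give a spectral sequence
\begin{equation}\label{perverse}
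\cE_2^{p,q}(Z,o)=H^p\bigl(i^!\,\pH^q(\QQ_Z)\bigr)\ \Longrightarrow\ H^{p+q}_{\{o\}}(Z,\QQ).
\end{equation}

\begin{bigthm}\label{thmC}
For every complete local ring $A$ containing $\QQ$, there are an affine complex variety $Z$ with $\dim Z=\dim A$ and a point $o\in Z$ such that $\rho^r_{p,q}(A)=\dim_\QQ\cE_r^{p,q}(Z,o)$ for all $r\ge2$ and all $p,q$.
\end{bigthm}

Finally, \cite[Question 8.2]{Sw} asks whether the spectral sequences degenerate at $E_2$. The earlier results that we know of are all positive. Degeneration is automatic for complete intersections. Reichelt, Walther, and Zhang \cite[\S2.2]{RWZ} proved it for subspace arrangements and for cones of dimension at most three. L\H orincz and Raicu \cite{LR} proved it for determinantal varieties of general, symmetric, and skew-symmetric matrices, and recorded the general case as open. The answer turns out to be negative, and we can list the differentials that occur.

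\begin{bigthm}\label{thmD}
Let $r\ge2$, $p$, and $q$ be integers.
\begin{enumerate}[(a)]
\item If $d^r_{p,q}\neq0$ for a complete local ring $A$ containing $\QQ$, then
\[
r\le p<q,\qquad q\ge r+2,\qquad \dim A\ge q+r-1.
\]
\item Conversely, let $q\ge r+2$ and let $k$ be any field of characteristic zero. There is a ring $A$ of dimension $q+r-1$, the completion of a reduced equidimensional standard graded $k$-algebra, such that $d^r_{p,q}\ne0$ for every $p$ with $r\le p<q$.
\end{enumerate}
Consequently, the spectral sequences degenerate at $E_r$ for all rings of dimension at most $d$ if and only if $d\le 2r$.
\end{bigthm}

Thus degeneration at $E_2$ holds for every ring of dimension at most four, graded or not. It fails for the five-dimensional ring
\begin{equation}\label{five}
k[[x_0,x_1,x_2,y_0,y_1,y_2,u]]\big/\bigl((u,\ x_0y_0+x_1y_1+x_2y_2)\cap(y_1,y_2)\bigr).
\end{equation}

\begin{remark}
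Several of our tools come from earlier work. The idea of deducing de Rham duality from local duality is Hartshorne's \cite[pp.~70--71]{Ha75}, and Switala carried it as far as the $E_2$-objects. Proposition \ref{ckk} is a formal power series version of the Cauchy--Kovalevskaya--Kashiwara theorem \cite{Ka70}. For affine varieties, the description of the \v Cech--de Rham numbers by perverse sheaves is in \cite{RWZ}, and mixed Hodge structures on the spectral sequence appear in \cite[\S2.2]{LR}. Reducible cones were used to obtain counterexamples concerning Lyubeznik numbers in \cite{RSW}.
\end{remark}

The paper is organized as follows. In section \ref{duality} we construct a pairing of filtered complexes and prove Theorem \ref{thmA}. In section \ref{restriction} we show that the homology spectral sequence is unchanged by non-characteristic restriction and by field extension. In section \ref{models} we use Popescu's theorem and resolution of singularities to exhibit $(R,I)$ as a non-characteristic restriction of an algebraic model. A single model serves for all coefficient fields, and Theorems \ref{thmB} and \ref{thmC} follow. Section \ref{differentials} contains the proof of Theorem \ref{thmD}, and section \ref{questions} contains two questions.

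\section{Duality of the spectral sequences}\label{duality}

In this section, $k$ is a field of characteristic zero, $R=k[[x_1,\ldots,x_n]]$ has maximal ideal $\m$, and $\D=R\langle\partial_1,\ldots,\partial_n\rangle$ is its ring of $k$-linear differential operators. All $\D$-modules are left modules, and $\vee$ denotes the $k$-linear dual.

\subsection{Preliminaries on $\D$-modules}

The de Rham complex $\DR_R(M)=\Omega_R^\bullet\otimes_RM$ of a $\D$-module $M$ is the Koszul complex of $\partial_1,\ldots,\partial_n$ on $M$, placed in degrees $0,\ldots,n$. Its cohomology is written $H^p_{dR}(M)$. The modules $R_f$ and $H^q_I(R)$ are holonomic, hence finitely generated over $\D$ \cite[2.2]{Ly93}. Holonomic modules have finite-dimensional de Rham cohomology \cite[Prop.~2.2]{vdE}.

We will use the following standard computation three times, once with parameters. Let $S=R[[z_1,\ldots,z_e]]$, where $e\ge0$, and let $\D'=S\langle\partial_1,\ldots,\partial_n\rangle$. The $z_j$ are central in $\D'$. The ring $\D'$ is Noetherian, since its associated graded ring is a polynomial ring over $S$.

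\begin{lem}\label{freeres}
Let $F_\bullet\to M$ be a resolution of a $\D'$-module by finitely generated free $\D'$-modules, and let $G_\bullet=F_\bullet/\sum_i\partial_iF_\bullet$. Each $G_j$ is a finite direct sum of copies of $S$, and the differentials of $G_\bullet$ are matrices of $k[[z]]$-linear differential operators. There are natural $k[[z]]$-linear isomorphisms $H^p(\DR_R(M))\simeq H_{n-p}(G_\bullet)$.
\end{lem}

\begin{proof}
The ring $\D'=\bigoplus_\alpha\partial^\alpha S$ is free as a left $k[\partial_1,\ldots,\partial_n]$-module. Hence $\DR_R(\D')$ has cohomology only in degree $n$, where it is $\D'/\sum\partial_i\D'\simeq S$. Right multiplication by an operator induces the transposed operator on $S$. Now compute the cohomology of the double complex $\DR_R(F_\bullet)$ in both directions.
\end{proof}

Let $E=H^n_\m(R)$, which has the monomials with all exponents negative as a $k$-basis. We have $H^p_{dR}(E)=0$ for $p\ne n$. The coefficient of $(x_1\cdots x_n)^{-1}$ defines a map $\mathrm{res}\colon E\to k$, which induces $H^n_{dR}(E)\simeq k$. The Matlis dual $D(M)=\Hom_R(M,E)$ of a $\D$-module is a $\D$-module by the rule
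\[
(\partial_i\phi)(m)=\partial_i(\phi(m))-\phi(\partial_im).
\]
Evaluation and the wedge product give a map of complexes $\DR_R(M)\otimes_k\DR_R(D(M))\to\DR_R(E)$.

\begin{prop}\label{matlis}
For every finitely generated $\D$-module $M$, this map and the residue induce isomorphisms $H^p_{dR}(M)\to H^{n-p}_{dR}(D(M))^\vee$.
\end{prop}

For holonomic $M$, the duality of these spaces is \cite[Thm.~5.1]{Sw}; see also \cite{HP,Ly17}. We give a proof because we need the duality to come from this particular pairing.

\begin{proof}
The pairing defines a natural map $\DR_R(M)\to\DR_R(D(M))^\vee[-n]$. Both sides are exact covariant functors of $M$, with values in complexes concentrated in degrees $0,\ldots,n$. By resolving $M$ by finitely generated free modules, we reduce to the case $M=\D$.

An element $\phi\in D(\D)$ is an arbitrary family of elements $\phi_\alpha=\phi(\partial^\alpha)\in E$, indexed by $\alpha\in\mathbb N^n$. If $\epsilon_i$ is the $i$th unit vector, then $(\partial_i\phi)_\alpha=\partial_i(\phi_\alpha)-\phi_{\alpha+\epsilon_i}$. Solving recursively in $\alpha_n$, we see that $\partial_n$ is surjective, and that its kernel maps isomorphically onto the space of families indexed by the $\alpha$ with $\alpha_n=0$. The other $\partial_i$ act on that space by the same formula. By induction, $\DR_R(D(\D))$ has cohomology only in degree $0$, and $\phi\mapsto\phi(1)$ identifies this cohomology with $E$.

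On the other hand, $\DR_R(\D)$ has cohomology only in degree $n$, where it is $R$. The pairing $R\times E\to k$ is $(a,\eta)\mapsto\mathrm{res}(a\eta)$, and it identifies $R$ with $E^\vee$.
\end{proof}

\subsection{Preliminaries on spectral sequences}\label{ssprelim}

Let $M^\bullet$ be a bounded complex of $\D$-modules. We filter the total complex $\DR_R(M^\bullet)$ by letting $F^p$ consist of the forms of degree at least $p$. The resulting spectral sequence $E_r(M^\bullet)$ has
\[
E_1^{p,q}=\Omega^p_R\otimes_RH^q(M^\bullet),\qquad E_2^{p,q}=H^p_{dR}(H^q(M^\bullet)).
\]
A map of finitely filtered complexes which is an isomorphism on $E_2$ is an isomorphism on all later terms and on the filtered abutments. We call such a map an \emph{$E_2$-isomorphism}.

The tensor product over $R$ of two $\D$-modules is a $\D$-module by the Leibniz rule. A $\D$-linear map of complexes $M^\bullet\otimes_RL^\bullet\to N^\bullet$ gives, by the wedge product and the usual sign rule, a map of complexes
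\[
\DR_R(M^\bullet)\otimes_k\DR_R(L^\bullet)\to\DR_R(N^\bullet)
\]
that carries $F^p\otimes F^{p'}$ into $F^{p+p'}$. Multiplying representatives, we get products
\[
E_r^{p,q}(M^\bullet)\otimes E_r^{p',q'}(L^\bullet)\to E_r^{p+p',q+q'}(N^\bullet).
\]
They satisfy
\begin{equation}\label{leibniz}
d_r(ab)=d_r(a)\,b+(-1)^{p+q}a\,d_r(b).
\end{equation}
The product on each term induces the product on the next, and the product on $E_\infty$ is the associated graded of the product on the abutments.

For a sequence $f=(f_1,\ldots,f_s)$ and a subset $J\subset\{1,\ldots,s\}$, put $f_J=\prod_{j\in J}f_j$. Let $\Cech(f;M)$ be the \v Cech complex with $q$th term $\bigoplus_{|J|=q}M_{f_J}$. Let $C^\bullet$ be the Cousin complex of $R$. It is an injective resolution of $R$ over $R$, and it is also a resolution by $\D$-modules \cite[\S2.3]{Sw}.

\begin{lem}\label{complexes}
Let $I=(f_1,\ldots,f_s)\subset\m$.
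\begin{enumerate}[(a)]
\item The homology spectral sequence is $E_r(\Gamma_IC^\bullet)\simeq E_r(\Cech(f;R))$.
\item The cohomology spectral sequence is $E_r(L^\bullet)$, where $L^\bullet=\varprojlim_l\Cech(x;R/I^l)$ and the $\partial_i$ act by continuity.
\end{enumerate}
\end{lem}

\begin{proof}
The description by $\Gamma_IC^\bullet$ is given in \cite[\S2.3]{Sw}. The maps $\Gamma_IC^\bullet\to\Tot\Cech(f;C^\bullet)\leftarrow\Cech(f;R)$ are $\D$-linear quasi-isomorphisms, which proves (a).

For a sheaf $\mathcal F$ on $Y$, let $\Cech(\mathcal F)$ be the augmented \v Cech complex with $q$th term $\bigoplus_{|J|=q}\mathcal F(Y_J)$, where $Y_J\subset Y$ is the open set on which $x_J$ is invertible. Let $\mathcal I^{\bullet,\bullet}$ be a Cartan--Eilenberg resolution of $\widehat\Omega^\bullet_X$. The maps
\[
\Gamma_P(\mathcal I^{p,\bullet})\to\Tot\Cech(\mathcal I^{p,\bullet})\leftarrow\Cech(\widehat\Omega_X^p)=\Omega^p_R\otimes_RL^\bullet
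\]
commute with the differentials in the $p$-direction. The first is a quasi-isomorphism because injective sheaves are flasque. The second is one because coherent sheaves on the affine formal schemes $\widehat X|_{Y_J}$ have no higher cohomology. So both maps are isomorphisms on $E_1$, which proves (b).
\end{proof}

\subsection{The proof of Theorem \ref{thmA}}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $M^\bullet=\Gamma_IC^\bullet$, let $L^\bullet$ be as in Lemma \ref{complexes}, and let $N^\bullet=C^\bullet\otimes_R\Cech(x;R)$. The terms of $L^\bullet$ are the $I$-adic completions of those of $\Cech(x;R)$, and every element of $M^\bullet$ is killed by a power of $I$. Therefore the $\D$-linear map $M^\bullet\otimes_R\Cech(x;R)\to M^\bullet\otimes_RL^\bullet$ is bijective. Its inverse and the inclusion $M^\bullet\subset C^\bullet$ give a $\D$-linear map of complexes
\[
M^\bullet\otimes_RL^\bullet\to N^\bullet.
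\]
The only cohomology of $N^\bullet$ is $E$, in degree $n$. Hence, for $r\ge2$, the term $E_r(N^\bullet)$ is $k$ in bidegree $(n,n)$ and is zero elsewhere. The products of subsection \ref{ssprelim} now give pairings $E_r^{n-p,n-q}\times\tilde E_r^{p,q}\to k$. Property (a) follows from \eqref{leibniz}, whose left side is zero.

We next show that the pairings are perfect. The product $H^{n-q}(M^\bullet)\otimes_RH^q(L^\bullet)\to E$ is $\D$-linear, so it defines a $\D$-linear map
\[
\theta\colon H^q(L^\bullet)\to D(H^{n-q}_I(R)).
\]
The complexes $\Cech(x;R/I^l)$ have surjective transition maps and Artinian cohomology. By the Mittag-Leffler criterion, $H^q(L^\bullet)=\varprojlim H^q_\m(R/I^l)$. Also $M^\bullet=\varinjlim\Hom_R(R/I^l,C^\bullet)$. On the $l$th member of this direct system, our product factors through the evaluation map
\[
\Hom_R(R/I^l,C^\bullet)\otimes_R\Cech(x;R/I^l)\to N^\bullet.
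\]
On cohomology, this is the Yoneda pairing $\Ext_R^{n-q}(R/I^l,R)\times H^q_\m(R/I^l)\to E$, up to a sign independent of $l$. Local duality \cite[Thm.~6.3]{Ha67} says that the Yoneda pairing identifies $H^q_\m(R/I^l)$ with $D(\Ext_R^{n-q}(R/I^l,R))$. The map $\theta$ is the inverse limit of these identifications, so it is bijective.

Under $\theta$, the pairing on $E_2$ is, up to sign, that of Proposition \ref{matlis} for the holonomic module $H^{n-q}_I(R)$. It is therefore a perfect pairing of finite-dimensional spaces. A perfect pairing of complexes with adjoint differentials induces a perfect pairing on cohomology. By induction, the pairings on all later terms are perfect.

Finally, consider the product $H^{2n-i}(\DR_R(M^\bullet))\times H^i(\DR_R(L^\bullet))\to H^{2n}(\DR_R(N^\bullet))=k$. It vanishes on $F^{a}\times F^{b}$ when $a+b>n$. We have just shown that it is perfect on $\gr_F^{n-p}\times\gr_F^p$ for all $p$. In bases adapted to the filtrations, its matrix is thus block triangular with invertible diagonal blocks. So it is perfect, and $F^p$ is the annihilator of $F^{n-p+1}$. This proves (b).
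\end{proof}

\section{Restriction and extension of scalars}\label{restriction}

We keep the notation $R$, $S=R[[z_1,\ldots,z_e]]$, and $\D'$ of section \ref{duality}. Let $\D_S\supset\D'$ be the full ring of $k$-linear differential operators on $S$. For a $\D_S$-module $M$, setting the $z_j$ and the $dz_j$ equal to zero gives a \emph{restriction map} $\DR_S(M)\to\DR_R(M/(z)M)$. We first study it when $e=1$.

\begin{lem}\label{torsion}
Let $N$ be a module over the Weyl algebra $k[z]\langle\partial_z\rangle$, and let $N_0$ be the set of elements killed by a power of $z$. Then $zN_0=N_0$.
\end{lem}

\begin{proof}
We show by induction on $j$ that $z^jv=0$ implies $v\in zN_0$. The case $j=0$ is trivial. For $j>0$, we have $0=\partial_z(z^jv)=z^{j-1}(jv+z\partial_zv)$. Multiplying by $z$ shows that $\partial_zv\in N_0$. The induction hypothesis gives $jv+z\partial_zv\in zN_0$, and so $v\in zN_0$.
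\end{proof}

\begin{prop}\label{ckk}
Let $S=R[[z]]$, and let $M$ be a $\D_S$-module which is finitely generated over $\D'$. Then $z$ is a nonzerodivisor on $M$, and the restriction map $\DR_S(M)\to\DR_R(M/zM)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
The $z$-power torsion of $M$ is a finitely generated $\D'$-module. Since $z$ is central in $\D'$, it is killed by one power of $z$. By Lemma \ref{torsion}, it is zero.

Put $K=\DR_R(M)$. The restriction map is surjective, with kernel $zK\oplus(dz\wedge K)$. Since $z$ is injective on $K$, this kernel is isomorphic, up to a shift, to the cone of $\partial_zz\colon K\to K$. So it suffices to show that $\partial_zz$ is bijective on each $N=H^p(K)$. Note that $N$ is a $k[z]\langle\partial_z\rangle$-module.

By Lemma \ref{freeres}, $N$ is isomorphic over $k[z]$ to a homology module of a $k[z]$-linear complex $(G_\bullet,\delta)$ whose terms are $z$-adically complete and separated. We claim that a $k[z]$-submodule $N'\subset N$ with $zN'=N'$ is zero. Given $v_0\in N'$, choose $v_j\in N'$ with $v_j=zv_{j+1}$. Represent $v_j$ by a cycle $c_j$, and write $c_j-zc_{j+1}=\delta b_j$. Then $c_0=\delta(\sum_jz^jb_j)$, so $v_0=0$, as claimed.

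By the claim and Lemma \ref{torsion}, $z$ is injective on $N$. It follows that $N'=\bigcap_jz^jN$ satisfies $zN'=N'$, so $N$ is $z$-adically separated. It is also complete, since a series $\sum z^jc_j$ of cycles converges in the module of cycles. We may therefore define
\[
h\colon N\to zN,\qquad h(v)=\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\,z^{j+1}\partial_z^jv.
\]
The sums for $\partial_zh(v)$ and $h(\partial_z(zv))$ telescope, to $v$ and $zv$ respectively. Thus $\partial_z\colon zN\to N$ is bijective, and so is $\partial_zz\colon N\to N$.
\end{proof}

\begin{cor}\label{ckkss}
Let $e$ be arbitrary. Let $g_1,\ldots,g_s$ be nonunits of $S$, with images $f_1,\ldots,f_s$ in $R=S/(z)$. Suppose that every $S_{g_J}$ is finitely generated over $\D'$. Then the restriction map $\DR_S(\Cech(g;S))\to\DR_R(\Cech(f;R))$ is an $E_2$-isomorphism, and the ideals $(g)\subset S$ and $(f)\subset R$ have the same height.
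\end{cor}

\begin{proof}
The hypothesis passes to $S/(z_e)$. It also implies finite generation over the larger ring obtained by adjoining $\partial_{z_1},\ldots,\partial_{z_{e-1}}$ to $\D'$. By induction, we may therefore assume that $e=1$.

The module $M=H^q_{(g)}(S)$ is a subquotient of a term of $\Cech(g;S)$, so it is finitely generated over $\D'$. By Proposition \ref{ckk}, $z$ is injective on all such modules. The exact sequence
\[
0\to\Cech(g;S)\xrightarrow{z}\Cech(g;S)\to\Cech(f;R)\to0
\]
then gives $H^q_{(f)}(R)=M/zM$. So the map on $E_2$ is the isomorphism of Proposition \ref{ckk}.

In a regular local ring, the height of an ideal is the first degree in which its local cohomology is nonzero. The equality $H^q_{(f)}(R)=M/zM$ thus shows that the height of $(f)$ is at least that of $(g)$. The opposite inequality holds because $\dim R/(f)\ge\dim S/(g)-1$.
\end{proof}

We will verify the hypothesis of Corollary \ref{ckkss} geometrically. Let $T$ be a smooth affine $k$-scheme, let $t\in T(k)$, and let $g_1,\ldots,g_s$ be regular functions vanishing at $t$. Let $S=\widehat\cO_{T,t}$, with maximal ideal $\n$. We write $\Ch(M)\subset T^*T$ for the characteristic variety of a coherent $\D_T$-module $M$.

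\begin{definition}
Let $\sigma\colon S\to R$ be a surjection of $k$-algebras, and put
\[
N_\sigma=\ker(\n/\n^2\to\m/\m^2)\subset T_t^*T.
\]
We call $\sigma$ \emph{non-characteristic for $g$} if, for every $J$, no nonzero element of $N_\sigma\otimes_k\bar k$ lies in $\Ch(\cO_T[g_J^{-1}])$.
\end{definition}

This condition depends on $\sigma$ only through the subspace $N_\sigma$.

\begin{prop}\label{nonchar}
If $\sigma$ is non-characteristic for $g$ and $f_j=\sigma(g_j)$, then the conclusions of Corollary \ref{ckkss} hold.
\end{prop}

\begin{proof}
Choose coordinates $S=k[[x,z]]$ in which $\sigma$ is reduction modulo $(z)$. Let $\xi_i$ and $\zeta_j$ be the symbols of $\partial_i$ and $\partial_{z_j}$. Then $N_\sigma$ is the subspace $\xi=0$ of $T_t^*T$.

A good filtration on $M=\cO_T[g_J^{-1}]$ induces, by flatness, a filtration $F_\bullet$ of $S_{g_J}=S\otimes M$ by finitely generated $S$-modules. Its associated graded module $G=S\otimes\gr M$ is finitely generated over $S[\xi,\zeta]$. The graded $k[\zeta]$-module $G/(\n,\xi)G$ has support $\Ch(M)\cap N_\sigma\subset\{0\}$, so it vanishes in large degrees. By Nakayama's lemma, $G_l=\sum_i\xi_iG_{l-1}$ for large $l$. That is, $F_l=F_{l-1}+\sum_i\partial_iF_{l-1}$ for large $l$. Hence $S_{g_J}$ is finitely generated over $\D'$.
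\end{proof}

We also need to enlarge the field. This requires an argument, because $K[[x]]$ is usually larger than $K\otimes_kk[[x]]$.

\begin{lem}\label{basechange}
Let $K\supset k$ be a field and let $R_K=K[[x_1,\ldots,x_n]]$. For any finite sequence $f$ in $R$, the map $K\otimes_k\DR_R(\Cech(f;R))\to\DR_{R_K}(\Cech(f;R_K))$ is an $E_2$-isomorphism.
\end{lem}

\begin{proof}
Apply Lemma \ref{freeres}, with $e=0$, to $M=H^q_{(f)}(R)$. Since $R_K$ is flat over $R$, the complex $R_K\otimes_RF_\bullet$ is a free resolution of $H^q_{(f)}(R_K)$ over the ring of $K$-linear differential operators on $R_K$. Let $G_\bullet$ and $G_{K,\bullet}$ be the two complexes given by Lemma \ref{freeres}. They are defined by the same matrices of differential operators, and these operators are continuous for the $(x)$-adic topologies.

Let $G'$ be the complex of continuous $k$-linear forms on $G_\bullet$. Then $G_\bullet=\Hom_k(G',k)$ and $G_{K,\bullet}=\Hom_k(G',K)$. The map on $E_2^{p,q}$ is therefore
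\[
K\otimes_k\Hom_k(H^{n-p}(G'),k)\to\Hom_k(H^{n-p}(G'),K).
\]
Since $H^p_{dR}(M)=H^{n-p}(G')^\vee$ is finite-dimensional, so is $H^{n-p}(G')$, and the map is bijective.
\end{proof}

\section{Algebraic models of a complete local ring}\label{models}

\subsection{Construction of the model}

We use three known results.
\begin{itemize}
\item A regular local ring containing $\QQ$ is a filtered direct limit of smooth $\QQ$-algebras. This is a case of Popescu's theorem \cite{Po}.
\item Let $R$ be a complete regular local ring containing $\QQ$, and let $0\neq f\in R$. There is a projective birational morphism $X'\to\Spec(R)$, with $X'$ regular, which is an isomorphism over $\Spec(R_f)$ and for which the zero locus of $f$ on $X'$ has simple normal crossings \cite{Hi}.
\item Let $\pi\colon T'\to T$ be a projective morphism of smooth varieties in characteristic zero, and let $M$ be a coherent $\D_{T'}$-module. If a covector $\xi$ at $t$ lies in the characteristic variety of a cohomology module of $\pi_+M$, then $\pi^*\xi\in\Ch(M)$ at some point over $t$. Here points and covectors are geometric. This is Kashiwara's estimate \cite[Thm.~4.2]{Ka76}; see also \cite[\S2.5]{HTT}. (The case of a general field follows from that of $\CC$: the data descend to a finitely generated field, and $\pi_+$ and $\Ch$ commute with field extension.)
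\end{itemize}

In the next statement no coefficient field is fixed. We view a coefficient field as a ring homomorphism $\iota\colon\kappa\to R$ which splits the map to the residue field $\kappa$.

\begin{prop}\label{model}
Let $(R,\m,\kappa)$ be a complete regular local ring containing $\QQ$, and let $f_1,\ldots,f_s\in\m$ be nonzero. There exist a smooth affine $\kappa$-scheme $T$, a point $t\in T(\kappa)$, and regular functions $g_1,\ldots,g_s$ vanishing at $t$, with the following property. For \emph{every} coefficient field $\iota\colon\kappa\to R$, there is a surjection $\sigma_\iota\colon\widehat\cO_{T,t}\to R$ which extends $\iota$, carries $g_j$ to $f_j$, and is non-characteristic for $g$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of the model.} For each $J$, choose a resolution $X'_J\subset\PP^N_R$ for $f_J$ as above. We can cover $X'_J$ by finitely many affine open subsets $U\subset\PP^N_R$, each carrying functions $a_1,\ldots,a_c,b_1,\ldots,b_l$ and a unit $u$, such that:
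\begin{enumerate}[(i)]
\item the ideal of $X'_J\cap U$ is $(a_1,\ldots,a_c)$, and $f_J\equiv u\prod b_i^{m_i}$ modulo this ideal, with all $m_i\geq1$;
\item at each point $w\in X'_J\cap U$, the $a_i$ together with those $b_i$ that vanish at $w$ are part of a regular system of parameters of $\cO_{U,w}$.
\end{enumerate}

Write $R$ as a filtered direct limit of smooth $\QQ$-algebras. By \cite[\S8]{EGA}, we can choose one of them, $B\to R$, so that the following hold. The image of $B$ contains generators of $\m$. Each $f_j$ is the image of some $g_j\in B$. Each $X'_J$ comes from a closed subscheme $X'_{J,B}\subset\PP^N_B$ whose map to $\Spec(B)$ is an isomorphism over $\Spec(B_{g_J})$. Finally, the sets $U$ come from affine open sets covering $X'_{J,B}$, the functions $a_i,b_i$ and the unit $u$ are defined on these sets, and (i) holds over $B$ with $g_J$ in place of $f_J$. We do not need to descend (ii).

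Let $T=\Spec(B\otimes_\QQ\kappa)$, let $t$ be the point defined by $B\to R\to\kappa$, and let $S=\widehat\cO_{T,t}$. No coefficient field has been used so far.

\emph{Step 2: transversality.} Let $\iota$ be a coefficient field. Together with $B\to R$, it defines a map $B\otimes_\QQ\kappa\to R$, under which the preimage of $\m$ is the ideal of $t$. This extends to $\sigma=\sigma_\iota\colon S\to R$. The map $\sigma$ is surjective, because it is surjective on residue fields and on cotangent spaces.

Fix $J$. Put $T'=X'_{J,B}\otimes_\QQ\kappa\subset\PP^N_T$, with projection $\pi\colon T'\to T$. The fiber $\pi^{-1}(t)$ is the closed fiber of $X'_J$. Let $w$ be a closed point of this fiber, and choose a chart $U$ containing it. The local rings of $\PP^N_T$ and $\PP^N_S$ at $w$ have the same completion, and $\PP^N_R$ is cut out in $\PP^N_S$ by $\ker\sigma$. So we have an exact sequence of Zariski cotangent spaces
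\[
0\to N_\sigma\otimes_\kappa\kappa(w)\to T^*_w\PP^N_T\to T^*_w\PP^N_R\to0.
\]
The first map is pullback along the smooth projection to $T$. Since $\kappa(w)$ is finite and separable over $\kappa$, the middle term is the fiber at $w$ of the cotangent bundle of $\PP^N_T$ over $\kappa$.

Consider the differentials of the $a_i$ and of those $b_i$ that vanish at $w$. By (ii), their images in $T_w^*\PP^N_R$ are linearly independent. We draw two conclusions:
\begin{enumerate}[(1)]
\item these differentials are linearly independent in $T^*_w\PP^N_T$;
\item their span meets $N_\sigma\otimes_\kappa\kappa(w)$ only in zero.
\end{enumerate}

\emph{Step 3: the characteristic variety.} By (i) and (1), near $w$ the scheme $T'$ is smooth and $g_J$ defines a divisor with normal crossings. Since $\pi$ is proper, the same is true on all of $T'$ after we shrink $T$ around $t$. The characteristic variety of $\cO_{T'}[g_J^{-1}]$ is then the union of the conormal bundles of the strata of this divisor, together with the zero section. Its fiber at $w$ is the span, in $T_w^*T'=T_w^*\PP^N_T/\langle da_i\rangle$, of the $db_i$ with $b_i(w)=0$. By (2), no nonzero element of $N_\sigma\otimes\bar\kappa$ pulls back into this fiber.

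The modules $\cO_{T'}[g_J^{-1}]$ and $\cO_T[g_J^{-1}]$ are the direct images of the structure sheaf of the same open set $\{g_J\neq0\}$. Hence $\pi_+\cO_{T'}[g_J^{-1}]=\cO_T[g_J^{-1}]$. By Kashiwara's estimate, no nonzero element of $N_\sigma\otimes\bar\kappa$ lies in $\Ch(\cO_T[g_J^{-1}])$.
\end{proof}

\subsection{The proof of Theorem \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{thmB}(a)]
Write $A=R/I$, where $R$ is a complete regular local ring containing $\QQ$, and choose nonzero generators $f_1,\ldots,f_s$ of $I$. The residue field $\kappa$ is formally smooth over $\QQ$ \cite[Thm.~26.9]{Mat}, and $R$ is $I$-adically complete. So every coefficient field of $A$ lifts to a coefficient field $\iota$ of $R$. By Theorem \ref{switala}(a), we may use $R$ and $\iota$ to compute the corresponding spectral sequences.

Let $T$, $t$, and $g$ be as in Proposition \ref{model}, and let $S=\widehat\cO_{T,t}$. By Proposition \ref{nonchar}, $\sigma_\iota$ induces a $\kappa$-linear $E_2$-isomorphism
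\[
\DR_S(\Cech(g;S))\to\DR_R(\Cech(f;R)),
\]
where the target is formed with respect to $\iota$. The source does not depend on $\iota$. In view of Lemma \ref{complexes}(a), this proves the statement for homology. The statement for cohomology follows from Theorem \ref{thmA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(b)]
By (a), we are free to choose the coefficient fields. Let $k$ be one for $A$. In characteristic zero, its image lies in a coefficient field $K$ of $A'$ \cite[Thm.~28.3]{Mat}. Write $A=k[[x]]/(f)$. Lifting a regular system of parameters of the closed fiber, we get a surjection $K[[x,z_1,\ldots,z_e]]/(f)\to A'$ which is an isomorphism modulo the maximal ideal $\m_A$ of $A$. Since $A'$ is flat over $A$, the kernel $\mathfrak a$ satisfies $\mathfrak a=\m_A\mathfrak a$, and so it is zero.

By Lemma \ref{basechange}, we may assume that $K=k$. Put $R=k[[x]]$ and $S=R[[z]]$. Any finite set of generators of $R_{f_J}$ over $\D$ generates $S_{f_J}$ over $\D'$. Corollary \ref{ckkss} therefore identifies the terms $E_r^{p,q}$ for $A'$ and $A$. Since $\dim S=\dim R+e$, the lower indices are shifted by $(e,e)$.
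\end{proof}

\subsection{The proof of Theorem \ref{thmC}}

We first treat the completed local rings of complex varieties. The following is the local form of the translation used in \cite[\S2.1]{RWZ}.

\begin{prop}\label{topological}
Let $W$ be a smooth affine complex variety of pure dimension $n$, let $Z\subset W$ be the zero set of $g_1,\ldots,g_s$, and let $o\in Z$. For $r\geq2$, the spectral sequence $\{E^r_{p,q}\}$ of $\widehat\cO_{W,o}/(g)$ is dual to $\{\cE_r^{p,q}(Z,o)\otimes\CC\}$, up to the signs of the differentials.
\end{prop}

\begin{proof}
Put $R=\widehat\cO_{W,o}$ and $\Cech=\Cech(g;\cO_W)$. The latter is a complex of regular holonomic $\D_W$-modules. For a regular holonomic module $M$, the convergent and formal solution complexes at a point agree:
\[
\mathbf R\Hom_{\D_{W,o}}(M_o,\cO^{an}_{W,o})\xrightarrow{\ \sim\ }\mathbf R\Hom_{\D_{W,o}}(M_o,R).
\]
This is the comparison theorem of Kashiwara and Kawai \cite[Ch.~6]{KK}; see also \cite[\S7.3]{HTT}. Applied to the holonomic dual of $M$, it says that $\Omega^{\bullet,an}_{W,o}\otimes M\to\DR_R(R\otimes M)$ is a quasi-isomorphism. Taking $M=H^q(\Cech)$, we see that
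\[
\Tot(\Omega^{\bullet,an}_{W,o}\otimes\Cech)\to\DR_R(\Cech(g;R))
\]
is an $E_2$-isomorphism.

On the source, the d\'ecalage of the filtration by form degree is the filtration by the subcomplexes $\Tot(\Omega^{\bullet,an}_{W,o}\otimes\tau_{\le q}\Cech)$. By \cite[1.3.3--1.3.4]{De}, our spectral sequence agrees from $E_2$ on with the one given by the truncations of $\Cech$, after the usual renumbering.

The Riemann--Hilbert functor $M\mapsto(\Omega_W^{\bullet,an}\otimes M)[n]$ carries truncations to perverse truncations \cite[\S7.2]{HTT}. It carries $\Cech=\mathbf R\Gamma_Z\cO_W$ to $\mathbf R\Gamma_Z\CC_W[n]=\omega_Z[-n]$, where $\omega_Z$ is the Verdier dual of $\CC_Z$. Therefore $\{E^r_{p,q}\}$ is the spectral sequence obtained by taking stalks of the perverse truncations of $\omega_Z$, with
\[
E^2_{p,q}=H^{-p}\bigl(i^*\,\pH^{-q}(\omega_Z)\bigr).
\]
Verdier duality exchanges $i^*$ with $i^!$ and reverses the perverse truncations. It therefore identifies the dual of this spectral sequence with the complexification of \eqref{perverse}.
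\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Write $A=R/(f)$ with $R=k[[x_1,\ldots,x_n]]$ and all $f_j\neq0$. Take $T$, $t$, $g$, and $\sigma$ from Proposition \ref{model}. Choose regular functions on $T$ which vanish at $t$ and whose differentials form a basis of $N_\sigma$. Near $t$, they cut out a smooth affine subvariety $W$ of dimension $n$. The surjection $\sigma'\colon\widehat\cO_{T,t}\to\widehat\cO_{W,t}$ has $N_{\sigma'}=N_\sigma$, so it is also non-characteristic for $g$. By Proposition \ref{nonchar}, applied to $\sigma$ and to $\sigma'$, the rings $A$ and $\widehat\cO_{W,t}/(g)$ have the same dimension and the same numbers $\rho^r_{p,q}$.

The data $(W,t,g|_W)$ are defined over a finitely generated subfield $k_0\subset k$. Choose an embedding $k_0\subset\CC$. By Lemma \ref{basechange}, applied to both extensions of $k_0$, the resulting complex data have the same numbers $\rho^r_{p,q}$. Let $Z$ be the complex zero set of $g$, and let $o$ be the point given by $t$. After shrinking around $o$, we have $\dim Z=\dim A$. Proposition \ref{topological} completes the proof.
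\end{proof}

\begin{remark}\label{ranks}
We have $\rho^r_{p,q}-\rho^{r+1}_{p,q}=\rank d^r_{p,q}+\rank d^r_{p+r,q-r+1}$. By induction on $p$, the dimensions of the terms determine the ranks of the differentials. Thus, in Theorem \ref{thmC}, the map $d^r_{p,q}$ has the same rank as $d_r\colon\cE_r^{p-r,q+r-1}\to\cE_r^{p,q}$.
\end{remark}

\section{The differentials of the spectral sequences}\label{differentials}

In this section, $Z$ is an affine complex variety and $i\colon\{o\}\to Z$ is a point. We write $\cP^q=\pH^q(\QQ_Z)$ and $\cE_r^{p,q}=\cE_r^{p,q}(Z,o)$. All functors on sheaves are derived, and cohomology has rational coefficients.

\subsection{Preliminaries on perverse sheaves and weights}

Let $L$ be a perverse sheaf whose support has dimension $e$. Then $H^p(i^!L)=0$ unless $0\le p\le e$, and $H^p(i^*L)=0$ for $p>0$. The ordinary cohomology sheaves of $L$ lie in degrees at least $-e$. The largest subobject of $L$ supported at $o$ is $i_*H^0(i^!L)$, and the largest such quotient is $i_*H^0(i^*L)$. For these facts, see \cite{BBD}.

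From Saito's theory \cite[\S4]{Sa} we need the following.
\begin{itemize}
\item The complex $\QQ_Z$ underlies a complex of mixed Hodge modules, and $\cP^q$ has weights at most $q$. In particular, \eqref{perverse} is a spectral sequence of mixed Hodge structures.
\item If $L$ has weights at most $w$, then $H^p(i^*L)$ has weights at most $w+p$. If $L$ has weights at least $w$, then $H^p(i^!L)$ has weights at least $w+p$.
\item The functors $\gr^W_w$ are exact, and pure Hodge modules are semisimple. If $L$ is simple of weight $w$, with support of dimension $e$, its stalk at a general point of the support is a nonzero Hodge structure of weight $w-e$, placed in degree $-e$.
\item If $h\colon V\to Z$ is proper and $V$ is smooth, then $h_*\QQ_V$ is a direct sum of shifts of simple Hodge modules. Proper base change holds for mixed Hodge modules.
\end{itemize}

\subsection{The proof of Theorem \ref{thmD}(a)}

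The first lemma does not use weights. Part (a) is the local analogue of \cite[Prop.~2.1]{RWZ}.

\begin{lem}\label{triangle}
\leavevmode
\begin{enumerate}[(a)]
\item $\cE_2^{p,q}=0$ unless $0\le p\le q\le\dim Z$.
\item For $r\geq2$, every differential with target $\cE_r^{q,q}$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $Z$ in $W=\mathbb A^n$. As in the proof of Proposition \ref{topological}, $\cP^q$ has the same support as $\mathcal H^{n-q}_Z(\cO_W)$. This module is zero for $q>\dim Z$. It vanishes at the points of $W$ of codimension less than $n-q$. By the Hartshorne--Lichtenbaum theorem, it also vanishes at a point of codimension $n-q$, unless that point is a generic point of $Z$. So $\dim\Supp\cP^q\le q$, which gives (a), and each $q$-dimensional component of $\Supp\cP^q$ is a component of $Z$.

Let $Z'$ be the union of the $q$-dimensional components of $Z$, and let $\cP'=\pH^q(\QQ_{Z'})$, viewed on $Z$. The map $\cP^q\to\cP'$ is an isomorphism near the generic points of $Z'$. Its kernel $K$ and its cokernel $Q$ are therefore supported in dimension less than $q$. Since $\cP'$ is the top perverse cohomology of $\QQ_{Z'}$, we have
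\[
\Hom(\cP',Q)=\Hom(\QQ_{Z'}[q],Q)=\mathbf H^{-q}(Z',Q)=0.
\]
Hence $Q=0$. Since $H^q(i^!K)=0$, the map $H^q(i^!\cP^q)\to H^q(i^!\cP')$ is injective.

Let $\cE'_r$ be the spectral sequence for $\QQ_{Z'}$. It has no rows above the $q$th, so no nonzero differential ends at the position $(q,q)$. By (a), no nonzero differential starts at that position in either spectral sequence. Suppose that $d_2,\ldots,d_{r-1}$ into the position $(q,q)$ of $\cE$ are zero. Then $\cE_r^{q,q}\to(\cE'_r)^{q,q}$ is the injection above, and it kills the image of $d_r$. So $d_r$ is zero as well, and (b) follows by induction.
\end{proof}

The remaining case will be excluded by two bounds on weights.

\begin{lem}\label{lower}
The weights of $\cE_2^{p,q}$ are at least $2p$.
\end{lem}

\begin{proof}
Call a bounded complex of mixed Hodge modules on $Z$ \emph{effective} if every simple subquotient $L$ of its cohomology modules has weight at least $\dim\Supp L$. Effective complexes are stable under shifts and cones. We claim that $h_*\QQ_V$ is effective for every proper morphism $h\colon V\to Z$.

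Suppose first that $V$ is smooth. Then each such $L$ is a direct summand of $h_*\QQ_V$, up to a shift. Let $L$ have weight $w$ and support of dimension $e$. Its stalk at a general point $y$ of the support has weight $w-e$, and is a summand of some $H^j(h^{-1}(y))$. The cohomology of a variety has nonnegative weights, so $w\ge e$.

In general, we use induction on $\dim V$. Choose a resolution $\pi\colon V'\to V$ which is an isomorphism outside a closed subset $V_0$, where $V_0$ and $V_0'=\pi^{-1}(V_0)$ have smaller dimension than $V$. By proper base change, the cones of $\QQ_V\to\pi_*\QQ_{V'}$ and $\QQ_{V_0}\to\pi_*\QQ_{V_0'}$ are isomorphic. The claim for $V$ thus follows from the claim for $V'$, $V_0$, and $V_0'$.

In particular, $\QQ_Z$ is effective. Let $L$ be a simple subquotient of $\cP^q$, with $w$ and $e$ as above. If $H^p(i^!L)\ne0$, then $p\le e\le w$, so the weights of $H^p(i^!L)$ are at least $w+p\ge2p$. The lemma follows from the long exact sequences of a composition series of $\cP^q$.
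\end{proof}

\begin{lem}\label{upper}
For $q>0$, the weights of $\cE_2^{0,q}$ are at most $q-1$.
\end{lem}

\begin{proof}
Let $L=i_*H^0(i^!\cP^q)\subset\cP^q$. Its weights are at most $q$. Suppose that $\gr^W_qL\neq0$. This module is a direct summand of the semisimple module $\gr^W_q\cP^q$, which is a quotient of $\cP^q$. So $\cP^q$ has a nonzero quotient of weight $q$ supported at $o$. It follows that $\gr^W_qH^0(i^*\cP^q)\ne0$.

Now consider the spectral sequence
\[
H^a(i^*\cP^b)\ \Longrightarrow\ H^{a+b}(i^*\QQ_Z)=H^{a+b}(\{o\}).
\]
The differentials leaving the position $(0,q)$ vanish, since the terms with $a>0$ are zero. Those arriving there start in total degree $q-1$, where the weights are at most $q-1$. So the part of weight $q$ survives, and $H^q(\{o\})\ne0$. This is impossible for $q>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(a)]
Suppose that $d^r_{p,q}\ne0$, and take $(Z,o)$ as in Theorem \ref{thmC}. By Remark \ref{ranks}, the map $d_r\colon\cE_r^{p-r,q+r-1}\to\cE_r^{p,q}$ is nonzero. Lemma \ref{triangle} gives $r\le p<q$ and $q+r-1\le\dim A$.

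It remains to exclude $q=r+1$. In that case $p=r$, and the map is $\cE_r^{0,2r}\to\cE_r^{r,r+1}$. Its source has weights at most $2r-1$ by Lemma \ref{upper}. Its target has weights at least $2r$ by Lemma \ref{lower}. So the map is zero, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{thmD}(b)}

The examples are unions of two complete intersections. For these, the differential is a restriction map in cohomology with compact supports.

\begin{lem}\label{glue}
Let $r\geq 2$, and let $Z=Z_1\cup Z_2$, where $Z_1$ and $Z_2$ are cones in an affine space with origin $o$. Suppose that $Z_1$ and $Z_2$ are complete intersections of dimension $d$, and that $Z_0=Z_1\cap Z_2$ is a complete intersection of dimension $d-r$. Then $\cE_2$ is concentrated in the rows $d$ and $d-r+1$. Up to sign, $d_r\colon\cE_r^{p-r,d}\to\cE_r^{p,d-r+1}$ is the difference of the restriction maps
\[
H^{j}_c(Z_1)\oplus H^{j}_c(Z_2)\to H^{j}_c(Z_0),\qquad j=p+d-r.
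\]
\end{lem}

\begin{proof}
If $V$ is a complete intersection, then $\QQ_V[\dim V]$ is perverse \cite[Thm.~5.1.20]{Di}. In the Mayer--Vietoris triangle
\[
\QQ_{Z_0}[-1]\to\QQ_Z\to\QQ_{Z_1}\oplus\QQ_{Z_2}\to\QQ_{Z_0},
\]
the first term therefore lies in perverse degree $d-r+1$, and the third lies in perverse degree $d$. Since $d-r+1<d$, this is a perverse truncation triangle of $\QQ_Z$. So the spectral sequence has only these two rows. The only differential joining them is $d_r$, and it is obtained by applying $H^*(i^!-)$ to the last arrow of the triangle. Finally, for a cone $V$, the natural map $H^j_{\{o\}}(V)\to H^j_c(V)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(b)]
In $\CC^{3r+1}$, with coordinates $x_0,\ldots,x_r$, $y_0,\ldots,y_r$, $u_1,\ldots,u_{r-1}$, let
\[
V_1=\Bigl\{u_1=\cdots=u_{r-1}=0,\ \ \sum_{l=0}^rx_ly_l=0\Bigr\},\qquad V_2=\{y_1=\cdots=y_r=0\}.
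\]
Both are complete intersections of dimension $2r+1$. Let $C\subset\CC^2$ be the union of the two coordinate axes. Then
\[
V_0=V_1\cap V_2=\{u=0,\ y_1=\cdots=y_r=0,\ x_0y_0=0\}\simeq C\times\CC^r
\]
is a complete intersection of dimension $r+1$. The nonzero groups $H_c^j(C)$ are $H^1_c(C)=\QQ$ and $H^2_c(C)=\QQ^2$. Hence
\[
H_c^{2r+1}(V_0)=\QQ,\qquad H^{2r+2}_c(V_0)=\QQ^2.
\]

Consider the map $(y_1,\ldots,y_r)\colon V_1\setminus V_0\to\CC^r\setminus\{0\}$. Where $y_l\ne0$, the quadratic equation can be solved uniquely for $x_l$. So this map is a locally trivial bundle with fiber $\CC^{r+1}$. Thus $V_1\setminus V_0$ is a complex manifold of dimension $2r+1$ with the cohomology of a $(2r-1)$-sphere. By Poincar\'e duality, $H^j_c(V_1\setminus V_0)$ is one-dimensional for $j=2r+3$ and $j=4r+2$, and is zero otherwise. The exact sequence
\[
H^j_c(V_1)\to H_c^j(V_0)\to H_c^{j+1}(V_1\setminus V_0)
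\]
now shows that restriction from $V_1$ to $V_0$ is surjective for $j=2r+1$, and has cokernel of dimension at most one for $j=2r+2$. In both degrees it is nonzero.

Let $m=q-r-2\geq0$, and put $Z_l=V_l\times C^m$ for $l=0,1,2$. These cones satisfy the hypotheses of Lemma \ref{glue}, with $d=2r+1+m=q+r-1$. We have $H^j_c(C^m)\ne0$ for $m\le j\le2m$. By the K\"unneth formula, the restriction $H^j_c(Z_1)\to H^j_c(Z_0)$ is nonzero for $d\le j\le d+m+1$. With $j=p+d-r$, this range is $r\le p\le q-1$. For these $p$, Lemma \ref{glue} shows that $d_r\colon\cE_r^{p-r,q+r-1}\to\cE_r^{p,q}$ is nonzero for $Z=Z_1\cup Z_2$.

By Proposition \ref{topological}, $d^r_{p,q}\ne0$ for $\widehat\cO_{Z,o}$. The cone $Z$ is defined over $\QQ$. Applying Lemma \ref{basechange} to $\QQ\subset\CC$ and to $\QQ\subset k$, we obtain the same conclusion over $k$.
\end{proof}

For the last assertion of Theorem \ref{thmD}, note that by (a) a nonzero differential on $E_{r'}$, with $r'\geq r$, forces $\dim A\ge2r+1$. By (b) with $q=r+2$, there is a nonzero differential on $E_r$ in dimension $2r+1$.

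\begin{example}
For $r=2$ and $q=4$, the construction gives the ring \eqref{five}. Here $V_1$ is the cone over a smooth four-dimensional quadric, and $H^j_c(V_1)$ is $\QQ$ for $j=5,6,10$ and zero otherwise. The nonzero numbers on the $E_2$-term are
\[
\rho^2_{2,4}=1,\qquad\rho^2_{3,4}=2,\qquad\rho^2_{0,5}=\rho^2_{1,5}=1,\qquad\rho^2_{5,5}=2.
\]
Both $d^2_{2,4}$ and $d^2_{3,4}$ have rank one. The nonzero de Rham homology spaces are $H^{dR}_7=k$ and $H^{dR}_{10}=k^2$.
\end{example}

\begin{remark}
For a homogeneous ideal in a polynomial ring, completion does not change the de Rham cohomology of the local cohomology modules \cite[Thm.~6.2]{HP}. The completion map on \v Cech--de Rham complexes is therefore an $E_2$-isomorphism. So our cones also give a negative answer to the affine form of the degeneration question, considered in \cite{RWZ} and \cite{LR}.
\end{remark}

\section{Some open questions}\label{questions}

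The rings constructed for Theorem \ref{thmD}(b) are reducible, and our computation depends on this.

\begin{question}
Which differentials can be nonzero when $A$ is a normal domain, or when $A$ is Cohen--Macaulay?
\end{question}

The proof of Theorem \ref{thmD}(a) uses the mixed Hodge structures on $\cE_r^{p,q}(Z,o)$. We have shown only that the dimensions of these spaces are independent of the choices made in section \ref{models}.

\begin{question}
For the pairs $(Z,o)$ constructed in the proof of Theorem \ref{thmC}, do the Hodge numbers of $\cE_r^{p,q}(Z,o)$ depend only on $A$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{Br} N.~Bridgland, \emph{On the de Rham homology of affine varieties in characteristic $0$}, preprint, 2020.

\bibitem{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

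\bibitem{Di} A.~Dimca, \emph{Sheaves in topology}, Universitext, Springer, 2004.

\bibitem{vdE} A.~van den Essen, \emph{The cokernel of the operator $\partial/\partial x_n$ acting on a $\D_n$-module, II}, Compositio Math. \textbf{56} (1985), 259--269.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{Ha67} R.~Hartshorne, \emph{Local cohomology}, a seminar given by A.~Grothendieck, Lecture Notes in Math. \textbf{41}, Springer, 1967.

\bibitem{Ha75} R.~Hartshorne, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES \textbf{45} (1975), 5--99.

\bibitem{HP} R.~Hartshorne and C.~Polini, \emph{Simple $\D$-module components of local cohomology modules}, J. Algebra \textbf{571} (2021); arXiv:1606.01278.

\bibitem{Hi} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

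\bibitem{HTT} R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. \textbf{236}, Birkh\"auser, 2008.

\bibitem{Ka70} M.~Kashiwara, \emph{Algebraic study of systems of partial differential equations} (master's thesis, Tokyo, 1970), M\'em. Soc. Math. France \textbf{63} (1995).

\bibitem{Ka76} M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. \textbf{38} (1976), 33--53.

\bibitem{KK} M.~Kashiwara and T.~Kawai, \emph{On holonomic systems of microdifferential equations III}, Publ. RIMS \textbf{17} (1981), 813--979.

\bibitem{LR} A.~C. L\H orincz and C.~Raicu, \emph{Borel--Moore homology of determinantal varieties}, arXiv:2110.08197.

\bibitem{Ly93} G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. \textbf{113} (1993), 41--55.

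\bibitem{Ly17} G.~Lyubeznik, \emph{On Switala's Matlis duality for $\D$-modules}, arXiv:1705.00021.

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Po} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{RSW} T.~Reichelt, M.~Saito, and U.~Walther, \emph{Dependence of Lyubeznik numbers of cones of projective schemes on projective embeddings}, Selecta Math. \textbf{27} (2021).

\bibitem{RWZ} T.~Reichelt, U.~Walther, and W.~Zhang, \emph{On Lyubeznik type invariants}, Topology Appl. \textbf{313} (2022); arXiv:2106.04457.

\bibitem{Sa} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990), 221--333.

\bibitem{Sw} N.~Switala, \emph{On the de Rham homology and cohomology of a complete local ring in equicharacteristic zero}, Compositio Math. \textbf{153} (2017), 2075--2146; arXiv:1603.09743.

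\end{thebibliography}

\end{document}
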